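\documentclass[11pt]{amsart}
\usepackage{geometry,amssymb,hyperref}
\newtheorem{prop}{Proposition}
\newtheorem{theo}{Theorem}
\newcommand{\I}{\mathrm{i}}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\e}{\mathrm{e}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{An elementary proof of the classification of rigid spheres in $\mathbb C^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

A real hypersurface in $\C^2$, with coordinates $z$ and $w=u+\I v$, is called rigid if it has an equation $v=h(z,\bar z)$ in which $u$ does not occur. It is called spherical if a local biholomorphism maps it into the Heisenberg sphere $\Im W=|Z|^2$. In that case $h$ is real-analytic and $h_{z\bar z}\neq0$. We consider germs at the origin throughout.

Stanton \cite{Sta} showed that the equation of such a hypersurface can be brought to the normal form
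\begin{equation}\label{nf}
v=|z|^2+\sum_{j,k\ge2}c_{jk}z^j\bar z^k,\qquad c_{kj}=\bar c_{jk}.
\end{equation}
This takes three successive substitutions, each of which preserves rigidity. Replacing $w$ by $w-2\I h(z,0)$ removes the harmonic terms. A real scaling of $w$ makes $h_{z\bar z}(0)=1$. Now $h-|h_{\bar z}(z,0)|^2$ is divisible by $z^2\bar z^2$, and one takes $h_{\bar z}(z,0)$ as the new $z$. A spherical hypersurface of the form \eqref{nf} will be called a \emph{rigid sphere}.

Stanton gave a list of rigid spheres and asked whether there are others. Ezhov and Schmalz \cite{ES} found the missing ones. They wrote down explicit mappings of all rigid spheres to the Heisenberg sphere, and concluded that the rigid spheres are the hypersurfaces
\begin{multline}\label{main}
(1-4\phi|z|^2)\frac{\sin 2rv}{2r}-\e^{-2\theta v}|z|^2\\
-\bigl(\phi-\bar az-a\bar z+4\phi(\phi-\theta)|z|^2\bigr)
\frac{\e^{-2\theta v}-\cos 2rv+\frac{\theta\sin 2rv}{r}}{r^2+\theta^2}=0,
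\end{multline}
with parameters as in \eqref{param} below. In \cite{ES} this formula is printed with $1+2\phi|z|^2$ and $+\bar az+a\bar z$. These are misprints, corrected by Sykes, Schmalz and Ezhov in \cite{SSE}. The mappings are not affected.

The proof in \cite{ES} uses a modified Chern--Moser normalisation to see that $c_{22},c_{23},c_{33}$ determine a rigid sphere, and a large direct computation to verify the mappings. A shorter route, valid in any dimension, appears in recent work of Kol\'a\v r, Schmalz and Sykes \cite{KSS} on Bochner--K\"ahler potentials. In $\C^2$ it starts from the theorem that every local infinitesimal automorphism of the sphere belongs to $\mathfrak{su}(2,1)$. The element corresponding to $\partial/\partial u$ is normalised by the adjoint action of the isotropy group, and its flow is integrated in homogeneous coordinates. The outcome is an equation containing a matrix exponential, which still has to be evaluated to reach \eqref{main}. The relation of its parameters to the $c_{jk}$ is quoted from earlier work.

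The purpose of this note is to prove the whole theorem of \cite{ES}, including the mappings and the values of $c_{22},c_{23},c_{33}$, from the chain rule and one linear ODE with constant coefficients. We need neither Chern--Moser theory nor any knowledge of the automorphisms of the sphere, and no result is quoted. Two observations make this possible. First, for a rigid sphere $h_{zz}$ is a cubic polynomial in $h_z$. The leading term of the difference of two such functions therefore has degree at most three in $\bar z$, and, being real, also in $z$. This settles completeness (Section 2). Second, the numerators and the denominator of the mapping are built from one scalar function and its first two derivatives (Section 3). The closed formulae then come from factorising a cubic polynomial (Section 4).

Several ingredients are borrowed. The cubic equation belongs to the classical correspondence of Segre and Cartan between hypersurfaces and second order ODE. For rigid hypersurfaces it is Isaev's criterion \cite{Isa}, \cite[Theorem 2.1]{IM}, whose easy direction we reprove. Kossovskiy and Shafikov \cite{KS} related the coefficients of such an equation to low order terms of the defining function in the nonminimal setting, and comparing leading terms is a standard device of normal form theory. The linear system \eqref{lin} and the passage from $(w,\bar w)$ to $(2\I v,0)$ in Section 3 occur, in matrix form, in \cite{KSS}.

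\section{The cubic equation}

Let $M\colon v=h(z,\bar z)$ be a rigid sphere and let $(f,g)$ be a local biholomorphism with
\[g-\bar g=2\I f\bar f\quad\text{on } M.\]
Put $k=2\I h_z$. The vector field $L=\partial_z+k\,\partial_w$ is tangent to $M$ and annihilates $\bar f$ and $\bar g$. Hence $Lg=2\I\bar f\,Lf$ and $L^2g=2\I\bar f\,L^2f$ on $M$, so that
\begin{equation}\label{wronski}
Lf\,L^2g-Lg\,L^2f=0\quad\text{on } M.
\end{equation}
Here
\[Lf=f_z+kf_w,\qquad L^2f=f_{zz}+2kf_{zw}+k^2f_{ww}+k_zf_w,\]
and likewise for $g$. The coefficient of $k_z$ in \eqref{wronski} is the Jacobian $f_zg_w-f_wg_z\neq0$, and the remaining terms have degree at most three in $k$. Thus
\[h_{zz}=\sum_{j=0}^3A_j(z,u+\I h)\,h_z^j\]
with $A_j$ holomorphic near the origin. This is an identity of power series in $z,\bar z,u$, so we may substitute $u=-\I h$. We obtain
\begin{equation}\label{cubic}
h_{zz}=\Phi(z,h_z),
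\end{equation}
where $\Phi(z,t)$ is holomorphic in $z$ and a polynomial of degree at most three in $t$.

\begin{prop}\label{unique}
A hypersurface \eqref{nf} that satisfies some equation of type \eqref{cubic} is determined by $c_{22},c_{23},c_{33}$. In particular, there is at most one rigid sphere with given $c_{22},c_{23},c_{33}$.
\end{prop}

\begin{proof}
Let $h\neq\tilde h$ define two such hypersurfaces, with polynomials $\Phi$ and $\tilde\Phi$. Let $\delta$ be the leading term of $h-\tilde h$, that is, its lowest non-zero homogeneous part, and let $n$ be its degree. By \eqref{nf}, $\delta$ is divisible by $z^2\bar z^2$, so $\partial_z^2$ annihilates none of its monomials. We have
\[h_{zz}-\tilde h_{zz}=(\Phi-\tilde\Phi)(z,h_z)+\bigl[\tilde\Phi(z,h_z)-\tilde\Phi(z,\tilde h_z)\bigr].\]
The left hand side has leading term $\delta_{zz}$, of degree $n-2$. The bracket is a multiple of $h_z-\tilde h_z$ and has order at least $n-1$. So $\delta_{zz}$ is the leading term of $(\Phi-\tilde\Phi)(z,h_z)$. Since $h_z$ equals $\bar z$ up to terms of higher order, $\delta_{zz}$ is also the leading term of $(\Phi-\tilde\Phi)(z,\bar z)$.

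It follows that $\delta_{zz}$, and hence $\delta$, has degree at most three in $\bar z$. As $\delta$ is real, it also has degree at most three in $z$. Therefore $h$ and $\tilde h$ differ in one of $c_{22}$, $c_{23}=\bar c_{32}$, $c_{33}$.
\end{proof}

\section{The mapping}

Fix $\tau,\rho\in\R$ and $a\in\C$. A prime denotes $\partial_w$. Put
\[\chi(\lambda)=(\lambda-\I\tau)(\lambda^2+\rho)+2\I|a|^2,\]
and let $y(w)$ be the entire function with
\[\chi(\partial_w)y=0,\qquad y(0)=y'(0)=0,\quad y''(0)=1.\]
We define
\begin{equation}\label{pq}
p_1=ay+z(y''+\rho y),\qquad p_2=y'-\I(\tau+2\bar az)y,\qquad q=p_2'.
\end{equation}
Then $p_1'-\I\tau p_1-ap_2=z\chi(\partial_w)y$ and $p_2''+\rho p_2+2\I\bar ap_1=\chi(\partial_w)y$. Hence
\begin{equation}\label{lin}
p_1'=\I\tau p_1+ap_2,\qquad p_2'=q,\qquad q'=-2\I\bar ap_1-\rho p_2,
\end{equation}
and $(p_1,p_2,q)=(z,0,1)$ at $w=0$.

\begin{prop}\label{exist}
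The functions $Z=p_1/q$ and $W=p_2/q$ solve the system
\begin{equation}\label{system}
\begin{aligned}
Z'&=\I\tau Z+aW+2\I\bar aZ^2+\rho ZW, &\qquad Z(z,0)&=z,\\
W'&=1+2\I\bar aZW+\rho W^2, & W(z,0)&=0.
\end{aligned}
\end{equation}
The inverse image of $\Im W=|Z|^2$ has the equation
\begin{equation}\label{short}
\frac1{2\I}\,p_2(z,2\I v)-\bar z\,p_1(z,2\I v)=0,
\end{equation}
and is a rigid sphere with
\begin{equation}\label{coeff}
c_{22}=-2\tau,\qquad c_{23}=-2a,\qquad c_{33}=6\tau^2-\tfrac23\rho.
\end{equation}
\end{prop}

\begin{proof}
The quotient rule turns \eqref{lin} into \eqref{system}. In particular the differential of $(Z,W)$ at the origin is the identity, so the inverse image is spherical. Its equation is $R=0$, where $R=\Im(p_2\bar q)-|p_1|^2$. By \eqref{lin},
\[\frac{\partial R}{\partial u}=\Im\bigl(|q|^2+2\I ap_2\bar p_1-\rho|p_2|^2\bigr)-2\Re\bigl(\I\tau|p_1|^2+ap_2\bar p_1\bigr)=0.\]
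Thus, for fixed $z$, the power series $R$ in $w,\bar w$ depends only on $w-\bar w$, and it does not change when $(w,\bar w)$ is replaced by $(2\I v,0)$. This replacement turns $(\bar p_1,\bar p_2,\bar q)$ into $(\bar z,0,1)$. So $R$ is the left hand side of \eqref{short}.

From \eqref{lin} we read off
\begin{align*}
p_1&=z+\I\tau zw+\tfrac12(a-\tau^2z)w^2+O(w^3),\\
p_2&=w-\I\bar azw^2+\tfrac16(2\tau\bar az-\rho)w^3+O(w^4),
\end{align*}
and \eqref{short} becomes
\begin{equation}\label{series}
v=|z|^2-2\tau|z|^2v+2(\tau^2|z|^2-\bar az-a\bar z)v^2-\tfrac23\rho v^3+\cdots,
\end{equation}
where the omitted terms are multiples of $zv^3$, $\bar zv^3$ or $v^4$. Let $v=h(z,\bar z)$ be the solution given by the implicit function theorem. Equation \eqref{series} says that $|z|^2$ is $v$ times an invertible series, so $|z|^2$ divides $h$. The right hand side of \eqref{series} then shows that $|z|^4$ divides $h-|z|^2$, which is the normal form \eqref{nf}. It also shows that $h=|z|^2-2\tau|z|^4+O(|z|^5)$. Inserting this into the right hand side once more gives \eqref{coeff}.
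\end{proof}

\section{The closed formulae}

It remains to express $y$ by elementary functions. Choose $\phi,\theta\in\R$ and $r\in\R\cup\I\R$ with
\begin{equation}\label{param}
4\phi^3+4\tau\phi^2+(\tau^2-\rho)\phi=|a|^2,\qquad
\theta=\tau+3\phi,\qquad r^2=-\rho+(2\tau+3\phi)\phi.
\end{equation}
This is possible because a real cubic has a real root. Put
\[S=\frac{\sinh rw}{r},\qquad D=\frac{\cosh rw-\e^{\I\theta w}+\I\theta S}{r^2+\theta^2}.\]
Then $D'=\I\theta D+S$ and $D(0)=0$, that is, $D=\int_0^w\e^{\I\theta(w-t)}S(t)\,dt$. So $S$ and $D$ extend to entire functions of $w,\theta,r^2$. This gives the meaning of all formulae, including \eqref{main}, when $r$ or $r^2+\theta^2$ vanishes. The functions of Ezhov and Schmalz are
\begin{align*}
P_1&=\bigl(a+4(\theta-\phi)\phi z\bigr)D+\bigl(\e^{\I\theta w}-2\I\phi S\bigr)z,\\
P_2&=2\I(\phi-\bar az)D+S,\\
Q&=2(\phi-\theta)(\phi-\bar az)D+\I(\phi-2\bar az)S+\cosh rw.
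\end{align*}

\begin{theo}[Ezhov and Schmalz]\label{theo}
Let $\tau,\rho\in\R$, $a\in\C$, and let $\phi,\theta,r$ be any solution of \eqref{param} as above. Then $Z=P_1/Q$ and $W=P_2/Q$ solve \eqref{system}. The inverse image of $\Im W=|Z|^2$ is a rigid sphere with equation \eqref{main} and coefficients \eqref{coeff}. Every rigid sphere arises in this way from exactly one triple $(\tau,a,\rho)$.
\end{theo}

\begin{proof}
Put $\sigma=\tau+2\phi=\theta-\phi$. Then \eqref{param} says that $|a|^2=\phi(\sigma^2-\rho)$ and $r^2+\rho=2\phi\sigma-\phi^2$. Therefore
\[\chi(\lambda)=(\lambda-\I\sigma)(\lambda^2+\rho)+2\I\phi(\lambda^2+\sigma^2)
=(\lambda-\I\sigma)\bigl((\lambda+\I\phi)^2-r^2\bigr).\]
Hence $\e^{\I\phi w}y$ is annihilated by $(\partial_w^2-r^2)(\partial_w-\I\theta)$ and has initial values $0,0,1$. The same is true of $D$, because $(\partial_w-\I\theta)D=S$. So the two functions coincide, and applying $\partial_w-\I\phi$ twice we find
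\[\e^{\I\phi w}y=D,\qquad \e^{\I\phi w}y'=S+\I\sigma D,\qquad
\e^{\I\phi w}y''=\cosh rw+\I(\sigma-\phi)S-\sigma^2D.\]
Now \eqref{pq} reads
\begin{align*}
\e^{\I\phi w}p_1&=aD+\bigl(\cosh rw+\I\theta S-2\I\phi S+(\rho-\sigma^2)D\bigr)z=P_1,\\
\e^{\I\phi w}p_2&=S+\I(\sigma-\tau-2\bar az)D=P_2,\\
\e^{\I\phi w}q&=\cosh rw+\I(\sigma-\phi-\tau-2\bar az)S-\sigma(\sigma-\tau-2\bar az)D=Q.
\end{align*}
In the first line we used $\cosh rw+\I\theta S=\e^{\I\theta w}+(r^2+\theta^2)D$ and $r^2+\rho+\theta^2-\sigma^2=4\phi\sigma$.

Thus $(Z,W)$ is the mapping of Proposition \ref{exist}. It solves \eqref{system}, and the inverse image is the rigid sphere
\[\frac1{2\I}P_2(z,2\I v)-\bar zP_1(z,2\I v)=0\]
with coefficients \eqref{coeff}. This is equation \eqref{main}, since
\[S(2\I v)=\I\,\frac{\sin2rv}{r},\qquad
D(2\I v)=-\frac{\e^{-2\theta v}-\cos2rv+\frac{\theta\sin2rv}{r}}{r^2+\theta^2}.\]

Finally, let $M$ be any rigid sphere. Exactly one triple $(\tau,a,\rho)$ produces its coefficients $c_{22},c_{23},c_{33}$ in \eqref{coeff}. By Proposition \ref{unique}, $M$ is the rigid sphere constructed from that triple.
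\end{proof}

The function $y$ does not involve $\phi$. So neither the mapping nor the hypersurface depends on the root chosen in \eqref{param}. This point was raised in \cite{IM} and clarified in \cite{SSE}.

For example, if $a=0$ we may take $\phi=0$, and \eqref{main} becomes
\[\frac{\sin 2rv}{2r}=\e^{-2\tau v}|z|^2,\qquad r^2=-\rho.\]

\section{The zero-curvature equation}

The application of Theorem \ref{theo} made in \cite{ES} also follows, without computing the Cartan curvature. For any real-analytic $h$ in the normal form \eqref{nf}, the substitution $(z,\bar z)\mapsto(z,h_z)$ is invertible. Hence $h_{zz}=\Phi(z,h_z)$ for a unique convergent series $\Phi(z,t)$. With $\psi=\log h_{z\bar z}$, differentiation in $t$ corresponds to the operator $T=\e^{-\psi}\partial_{\bar z}$. So $\Phi$ has degree at most three in $t$ if and only if $T^4h_{zz}=0$ (compare \cite{Mer}). Since
\[Th_{zz}=\psi_z,\qquad T^2h_{zz}=\e^{-\psi}\psi_{z\bar z},\qquad
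T^3h_{zz}=\e^{-2\psi}(\psi_{z\bar z\bar z}-\psi_{z\bar z}\psi_{\bar z}),\]
this condition is the zero-curvature equation of \cite{Lob} and \cite{ES},
\[\psi_{z\bar z\bar z\bar z}-3\psi_{z\bar z\bar z}\psi_{\bar z}+2\psi_{z\bar z}\psi_{\bar z}^2-\psi_{z\bar z}\psi_{\bar z\bar z}=0.\]
Proposition \ref{unique} assumes only \eqref{cubic}. Therefore the real-analytic solutions $h$ in normal form are exactly the functions defined implicitly by \eqref{main}.

\end{document}
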